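\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cav}{\mathrm{cav}}
\newcommand{\maxtsat}{\textsc{max 2-sat}}

\title{Random \maxtsat{} at High Density:\\
The Order and Sign of the Fourth Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,cn)$ be the expected optimum of a random \maxtsat{} instance with
$n$ variables and $cn$ clauses. Coppersmith, Gamarnik, Hajiaghayi and Sorkin
showed that $f(n,cn)/n=\frac34c+\Theta(\sqrt c)$ for large $c$. Panchenko
found the coefficient of $\sqrt c$, with an error $O(c^{1/3})$. We prove that
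\[
\lim_{n\to\infty}\frac{f(n,cn)}n
=\tfrac34c+\tfrac14P(1)\sqrt c-\tfrac14P'(1)^2-\Theta(c^{-1/2}),
\]
where $P(y)$ is the ground-state energy of a Sherrington--Kirkpatrick model
in a Gaussian field of variance $2y$. The last term is bounded on both sides.
Thus the first three terms overestimate the optimum for every large $c$, and
the error exponent $-1/2$ is best possible.
\end{abstract}

\section{Introduction}

This paper concerns the optimum of a random 2-\textsc{sat} formula with many
clauses per variable. Two terms of its expansion in the density $c$ appear in
the literature. We compute the third, and our main work is to show that what
remains is negative and of order exactly $c^{-1/2}$.

\subsection{Outlook}

A dense random formula resembles a Gaussian spin glass. The usual comparison
replaces the maximum by a free energy at a small temperature $T$, and expands
the effect of one clause in a Taylor series. The obvious bound on the $k$th
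derivative is $T^{1-k}$, and this limits the accuracy. We show that the
\emph{expected} fourth derivatives stay bounded at a temperature so low that
the free energy and the maximum agree beyond fourth order. We then determine
the sign of the fourth-order contribution.

Physicists have met the same difficulty for spin glasses on sparse graphs.
With finitely many steps of replica symmetry breaking, the first coefficient
of the expansion in the inverse degree diverges as $T\to0$. Parisi and Tria
\cite{PT02} and Boschi and Parisi \cite{BP20} gave non-rigorous evidence that
the divergence is an artefact. Lemma~\ref{deriv} is a rigorous statement of
this kind for 2-\textsc{sat}.

\subsection{Problem and motivations}

The high-density theorem of Coppersmith, Gamarnik, Hajiaghayi and Sorkin
\cite{CGHS04} places $f(n,cn)/n-\frac34c$ between about $0.34\sqrt c$ and
$0.51\sqrt c$. Bayati, Gamarnik and Tetali \cite{BGT13} proved that
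$f(n,cn)/n$ converges for every $c$.

Leuzzi and Parisi \cite{LP01} predicted the coefficient of $\sqrt c$.
Panchenko \cite{Pan18} proved their formula, for every clause length, with
error $O(c^{1/3})$. This is the closest earlier result, and the best published
error bound that we know. It uses the interpolation of Guerra and Toninelli
\cite{GT04}, as did the work of Dembo, Montanari and Sen \cite{DMS17} on
\textsc{max cut}. Other constraint satisfaction problems are treated in
\cite{Sen18,JMSS23}.

The recently proved M\'ezard--Parisi formula gives the limit at each $c$ as an
infimum over hierarchical distributions; see \cite{Pan26a,Pan26b} and the
references there. The expansion of that infimum at large $c$ is a separate
question, and we do not use the formula.

\section{Notation and model}

As in \cite{CGHS04}, a random formula has $m$ independent uniform clauses,
each on two distinct variables out of $n$. Its expected optimum is $f(n,m)$,
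and we write $cn$ for $\lfloor cn\rfloor$. Assignments are vectors
$\s\in\{\pm1\}^n$. Two assignments $\s^l,\s^{l'}$ have overlap
$R_{ll'}=\s^l\cdot\s^{l'}/n$ and distance $d_{ll'}=(1-R_{ll'})/2$.
With independent standard Gaussians $g_{ij},g_i$, put
\[
G_y(\s)=\frac1{\sqrt n}\sum_{i,j=1}^n g_{ij}\s_i\s_j
+\sqrt{2y}\sum_{i=1}^ng_i\s_i,\qquad
P(y)=\lim_{n\to\infty}\frac1n\E\max_\s G_y(\s).
\]
The limit exists and is given by the zero-temperature Parisi formula
\cite{AC17}.

Uniform averages over indices and signs are written $\Av$, and $Z$ is a
standard Gaussian. The constants $C,C'$ and those in $O(\cdot)$ are absolute.
We first take $c$ larger than an absolute constant and then take $n$ large.
Terms $o(1)$ vanish as $n\to\infty$ with $c$ fixed, and are absorbed into
$O(\cdot)$ terms when possible.

\section{Summary of results}

\begin{theorem}\label{main}
The function $P$ is differentiable at $1$, with $P'(1)>0$. There are positive
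constants $B_1,B_2,c_0$ such that, for every $c\ge c_0$,
\[
-\frac{B_2}{\sqrt c}\ \le\ \lim_{n\to\infty}\frac{f(n,cn)}n
-\left(\frac34c+\frac{P(1)}4\sqrt c-\frac{P'(1)^2}4\right)
\ \le\ -\frac{B_1}{\sqrt c}.
\]
\end{theorem}

By Azuma's inequality, the optimum divided by $n$ converges in probability to
the same limit.

A clause on variables $i,j$ perturbs the objective in three directions:
$\s_i$, $\s_j$ and $\s_i\s_j$. Derivatives in the first two can be removed by
Poisson integration by parts (Lemma~\ref{smooth}). What is left of the fourth
derivative is the determinant of the $3\times3$ Hessian. This determinant is a
divergence, so it too can be integrated by parts (Lemma~\ref{four}). These
steps give the error bound $O(c^{-1/2})$. Its sharpness comes from a
monotonicity property of the Parisi equation (Lemmas~\ref{Preg}
and~\ref{sign}).

Section~\ref{sec:interp} sets up the interpolation,
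Section~\ref{sec:clause} estimates the effect of a clause, and
Section~\ref{sec:proof} proves the theorem.

\section{The interpolation}\label{sec:interp}

\subsection{Weighted formulas}

Set
\[
\de=c^{-1/2},\qquad T=\de^{3/4},\qquad y\in[\tfrac12,2],\qquad
\lambda=\sqrt y.
\]
A clause is a tuple $\alpha=(i,j,a,b)\in[n]^2\times\{\pm1\}^2$, where we now
allow $i=j$. Put
\[
\theta_\alpha(\s)=\lambda a\s_i+\lambda b\s_j-ab\,\s_i\s_j .
\]
For $y=1$, the indicator that $\alpha$ is satisfied is
$\frac34+\frac14\theta_\alpha$.

A \emph{family of strength $w$ and mass $\rho$} is a multiset $\Pi$ of
$\operatorname{Po}(\rho n/w^2)$ independent uniform clauses. It contributes
the function $w\sum_{\alpha\in\Pi}\theta_\alpha$. This function is centered,
and its covariance $\rho n(2yR_{12}+R_{12}^2)$ is $\rho$ times that of $G_y$.
Poisson integration by parts (Mecke's formula) reads
\begin{equation}\label{mecke}
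\E\sum_{\alpha\in\Pi}F(\alpha,\Pi)
=\frac{\rho n}{w^2}\Av_\alpha\E F(\alpha,\Pi+\alpha).
\end{equation}

For $t\in[0,1]$, let $H$ be the sum of three independent parts:
\begin{itemize}
\item a family of strength $\de$ and mass $t$;
\item a family of strength $\de^9$ and mass $1-t$;
\item a centered Gaussian perturbation with covariance
$n^{2/3}\sum_{p\ge1}4^{-p}\zeta_p^2R_{12}^p$, where
$\zeta\in[1,2]^{\mathbb N}$.
\end{itemize}
Define
\[
\Phi(H)=T\ln\sum_\s e^{H(\s)/T},\qquad \phi(t,y)=\frac1n\E\Phi(H).
\]
The perturbation changes $\phi$ and $\frac1n\E\max H$ by $o(1)$, uniformly in
$\zeta$. Brackets $\la\cdot\ra$ average over \emph{replicas}
$\s^1,\s^2,\dots$, drawn independently with probabilities proportional to
$e^{H/T}$.

We also need a system on the first $n-1$ variables. Let $H^-$ consist of the
clauses of $H$ that avoid variable $n$, together with the perturbation for
$n-1$ variables. Let $H^\cav=H^-+\sqrt{2y}\,z'$, where $z'(\s)$ is an
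independent centered Gaussian process with covariance $R_{12}$.

\subsection{Useful facts}

\paragraph{Concentration.}
Let $F$ be a function of independent Poisson counts with means $\mu_\alpha$.
Suppose that a unit change in count $\alpha$ changes $F$ by at most
$k_\alpha=O(1)$. The martingale form of Bennett's inequality gives
$\ln\E e^{z(F-\E F)}\le Cz^2\sum\mu_\alpha k_\alpha^2$ for $|z|\le1$.
Together with Gaussian concentration for the perturbation, this gives
\begin{equation}\label{conc}
\ln\E e^{z(F-\E F)}\le Cnz^2\qquad(|z|\le1)
\end{equation}
for $F=\Phi(H)$ and for $F=\max H$.

\paragraph{Gaussian replacement.}
Let $\xi$ be a centered compound Poisson vector with jump intensity $\nu$, and
let $\xi'$ be a centered Gaussian vector with the same covariance. If $F$ has
bounded derivatives of orders one to three, then
\begin{equation}\label{lind}
|\E F(\xi)-\E F(\xi')|\le\frac16\int\sup_x|\partial_u^3F(x)|\,\nu(du).
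\end{equation}
To see this, add $\sqrt{1-s}\,\xi'$ to a compound Poisson vector of intensity
$s\nu$, differentiate in $s$, and use Taylor's theorem.

\paragraph{Overlaps.}
Fix $t$ and $y$. By \eqref{conc}, the fluctuations of $\Phi$ are $o(n^{2/3})$,
uniformly for bounded $\zeta$. So \cite[Theorem 3.2]{Pan13b} applies to both
$H$ and $H^\cav$. It yields sets $\mathcal Z_n\subset[1,2]^{\mathbb N}$, of
product measure tending to $1$, with the following property. If
$\zeta=\zeta(n)\in\mathcal Z_n$, then every subsequential limit in law of the
overlap array of either system satisfies the Ghirlanda--Guerra identities.
These say that, given the overlaps among the first $m$ replicas,
\begin{equation}\label{gg}
R_{1,m+1}\text{ has law }\ \frac1m\operatorname{Law}(R_{12})
+\frac1m\sum_{l=2}^m(\text{point mass at }R_{1l}).
\end{equation}
Such a limit has $R_{12}\ge0$ \cite[Chapter 2]{Pan13b}, and it is ultrametric:
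$d_{12}\le\max(d_{13},d_{23})$ almost surely \cite{Pan13a}.

We call such a sequence $\zeta(n)$ \emph{good}. In proving an estimate for
large $n$ along a good sequence, we may pass to a subsequence on which both
arrays converge.

In the limit for $H$, let $\pi(r)=\pr(d_{12}\ge r)$. For $r>0$, the relation
$d_{ll'}<r$ is an equivalence relation. By \eqref{gg}, replica $m+1$ joins a
given class of size $k$ with conditional probability $(k-\pi(r))/m$. Hence
\begin{equation}\label{new}
\pr\Big(\min_{l\le m}d_{l,m+1}\ge r\ \Big|\ (d_{ll'})_{l,l'\le m}\Big)
=\frac{\#\text{classes}}m\,\pi(r)\le\pi(r).
\end{equation}

\paragraph{The Parisi equation.}
For the rest of Section~\ref{sec:interp}, $T\in(0,1]$ is arbitrary. Let $\mu$
be a finitely supported probability measure on $[0,1]$ with atoms at $0$ and
$1$. Put $\gamma(q)=\mu([0,q])/T$ and $\bar\gamma=\int_0^1\gamma$. For
$\kappa>0$ and Lipschitz $u$, let $U$ solve
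\begin{equation}\label{pde}
U_q+\kappa^2(U_{xx}+\gamma U_x^2)=0,\qquad U(1,\cdot)=u.
\end{equation}
The Ruelle cascade of $\mu$ is a random probability vector $(v_\ell)$ with an
independent centered Gaussian field $(z_\ell)$ of variance $1$. It satisfies
\begin{equation}\label{rpc}
\E\,T\ln\sum_\ell v_\ell\,e^{u(x+\sqrt2\kappa z_\ell)/T}=U(0,x)
\end{equation}
\cite[Theorem 2.9]{Pan13b}. Unless stated otherwise we take
$u(x)=T\ln(2\cosh(x/T))$, and then write $U=U^{\mu,\kappa}$. This function is
smooth, even and convex in $x$, with $|U_x|\le1$.

Suppose that the overlap arrays of a sequence of Gibbs measures converge to a
limit satisfying \eqref{gg}. Let $\mu_k$ be measures as above that converge to
the limiting law of $R_{12}$. Then, for an independent centered Gaussian
process $z(\s)$ with covariance $R_{12}$,
\begin{equation}\label{cavlim}
\lim_n\E\,T\ln\big\la e^{u(x+\sqrt2\kappa z(\s))/T}\big\ra
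=\lim_kU^{\mu_k,\kappa}(0,x);
\end{equation}
see \cite[Theorems 1.3, 2.13, 2.17 and Section 3.5]{Pan13b}. Finally, the
Parisi formula \cite{Tal06}, \cite[Theorem 3.1]{Pan13b} states that
\begin{equation}\label{parisi}
\lim_n\frac1n\E\Phi(G_y)=\inf_\mu\Big\{\E U^{\mu,1}(0,\sqrt{2y}Z)
-\int_0^1q\gamma(q)\,dq\Big\}.
\end{equation}

\subsection{The Gaussian model}

Call a function \emph{unimodal} if it is even and nonincreasing in $|x|$.
Monotonicity arguments like the next one go back to \cite{Pan05}. The
statement about $U_{xx}$ is known; see for example \cite[Lemma 5.4]{Pei26}.

\begin{lemma}\label{shape}
The functions $U_{xx}(0,\cdot)$ and $\partial_\kappa U(0,\cdot)$ are unimodal.
\end{lemma}

\begin{proof}
Let $\mathcal LV=V_q+\kappa^2(V_{xx}+2\gamma U_xV_x)$. The associated
diffusion has odd drift, so its absolute value is a continuous strong Markov
process. Two copies of the absolute value can be coupled to stay ordered.
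Therefore solving $\mathcal LV=0$ backwards in $q$ preserves unimodality.

Put $S=U_{xx}+\gamma U_x^2$, so that $S(1,\cdot)=1/T$. Between atoms of $\mu$
we have $S=-U_q/\kappa^2$, and so $\mathcal LS=0$. As $q$ decreases through an
atom, a positive multiple of $U_x^2$ is subtracted from $S$. Since $-U_x^2$ is
unimodal, $S(q,\cdot)$ is unimodal for every $q$. So is
$U_{xx}=S-\gamma U_x^2$. Finally, $V=\partial_\kappa U$ solves
$\mathcal LV=-2\kappa S$ with $V(1,\cdot)=0$, and is unimodal by Duhamel's
formula.
\end{proof}

\begin{lemma}\label{Preg}
The derivative $\chi_*=P'(1)$ exists and is positive. There is a constant
$\beta>0$ such that, for $y\in[\frac12,2]$,
\[
-C(y-1)^2\le P(y)-P(1)-\chi_*(y-1)\le-\beta(y-1)^2.
\]
\end{lemma}

\begin{proof}
Let $U=U^{\mu,1}$. Comparison with the solution for terminal value $x$ gives
$U(0,x)\ge x+\bar\gamma$. Since $U_x^2\le1$, we also have
$U(0,0)\le\bar\gamma+\E u(\sqrt2Z)\le\bar\gamma+2$. Hence
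$\int_0^\infty(1-U_x(0,x))\,dx\le2$.

It follows that $\frac12U_{xx}(0,\cdot)$ is a probability density. By
Lemma~\ref{shape} it is a mixture of uniform densities on intervals $[-r,r]$.
The last integral is half the mean of the mixing law $\nu$, so
$\nu([0,8])\ge\frac12$. If $k_y$ is the density of $\sqrt{2y}Z$, then
\[
\partial_y^2\,\E U(0,\sqrt{2y}Z)=\int k_y''(x)\,U_{xx}(0,x)\,dx
=-\frac1y\int k_y(r)\,\nu(dr)\le-2\beta
\]
for an absolute $\beta>0$. Take the infimum in \eqref{parisi} and let
$T\to0$. This shows that $P(y)+\beta y^2$ is concave on $[\frac12,2]$.

On the other hand, $P(\lambda^2)$ is an even convex function of $\lambda$.
Together the two properties give differentiability at $1$ and both
inequalities. They also give $0\le P(2)-P(1)\le\chi_*-\beta$.
\end{proof}

\begin{lemma}\label{cross}
Let $\Lambda_\mu(h,\kappa)=\E U^{\mu,\kappa}(0,h+\sqrt{2y}Z)$. If
$\bar\gamma=O(1)$ and $0<\tau\le\frac12$, then
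\[
\Lambda_\mu(h,1+\tau)-\Lambda_\mu(h,1)
\le\Lambda_\mu(0,1)-\Lambda_\mu(0,1-\tau)+O(\tau^2).
\]
\end{lemma}

\begin{proof}
Gaussian convolution preserves unimodality, so Lemma~\ref{shape} gives
$\partial_\kappa\Lambda_\mu(h,\kappa)\le\partial_\kappa\Lambda_\mu(0,\kappa)$.
It remains to show that $\partial_\kappa^2\Lambda_\mu(0,\kappa)\le C$ for
$\kappa\in[\frac12,2]$.

The function $F(\kappa)=T\ln\sum_\ell v_\ell e^{\sqrt2\kappa z_\ell/T}$ is
convex, and $\E F(\kappa)=\kappa^2\bar\gamma$ by \eqref{rpc}. Let
$\bar u(x)=\E u(x+\sqrt{2y}Z)$, so that $|\bar u'|\le1$ and
$0\le\bar u''\le C$. By \eqref{rpc},
\[
\Lambda_\mu(0,\kappa)=\kappa^2\bar\gamma
+\E\,\bar u\Big(\frac{F(\kappa)-F(-\kappa)}2\Big).
\]
Thus $\partial_\kappa^2\Lambda_\mu(0,\kappa)\le4\bar\gamma+C\,\E F'(\kappa)^2$.

Choose $\ell$ with probability proportional to
$v_\ell e^{\sqrt2\kappa z_\ell/T}$. Given the cascade, $\kappa F'(\kappa)$ is
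the mean of $\sqrt2\kappa z_\ell$. Apply \eqref{rpc} to the terminal value
$x+s\varphi(x)$, with $\varphi$ a test function, and differentiate at $s=0$.
The linearized equation is $V_q+\kappa^2(V_{xx}+2\gamma V_x)=0$. Hence the
unconditional law of $\sqrt2\kappa z_\ell$ is
$N(2\kappa^2\bar\gamma,2\kappa^2)$, and Jensen's inequality gives
$\E F'(\kappa)^2=O(1)$.
\end{proof}

\section{The effect of one clause}\label{sec:clause}

We return to $T=\de^{3/4}$. Write
\begin{equation}\label{split}
H=w\sum_{\alpha\in\Pi}\theta_\alpha+H^\circ,\qquad
w\le\de,\quad \tfrac13\le\rho\le1,
\end{equation}
where $\Pi$ is the family with the larger mass $\rho$. Lemmas~\ref{smooth}
and~\ref{types} hold uniformly for \emph{every} $H^\circ$ independent of
$\Pi$. In particular they apply to $H^-$ and $H^\cav$, and they remain true
after any deterministic function is added. From Section~\ref{sec:J} on, $H$ is
the interpolating function and $\zeta(n)$ is good.

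\subsection{Derivatives at a variable}

For a functional $A(H)$ and a function $\varphi(\s)$, write
$\partial_\varphi A=\frac d{ds}A(H+s\varphi)|_{s=0}$ and
$e^{\partial_\varphi}A=A(H+\varphi)$. All these operators commute. We write
$\partial_i=\partial_{\s_i}$. When $i,j$ are understood, we put
\[
D_1=\partial_i,\qquad D_2=\partial_j,\qquad D_3=\partial_{\s_i\s_j}.
\]
An \emph{observable} is an average $\la g\ra$, where $g$ is a deterministic
function of $m=O(1)$ replicas and $|g|=O(1)$. Its derivative is given by
\begin{equation}\label{repl}
T\partial_\varphi\la g\ra
=\Big\la g\cdot\Big(\sum_{l\le m}\varphi(\s^l)-m\varphi(\s^{m+1})\Big)\Big\ra.
\end{equation}

A \emph{shift} is an operator $e^{\partial_\varphi}$ with $\varphi$
deterministic and $\|\varphi\|_\infty=O(\de)$. The letters $M,M'$ always denote
probability mixtures of shifts, which may depend on $i,j$. Since $\de\le T$,
\begin{equation}\label{compare}
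C^{-1}\la g\ra\le M\la g\ra\le C\la g\ra\qquad\text{if }g\ge0.
\end{equation}

Let $\mathsf s_1,\mathsf s_2,\mathsf s_3$ be the hyperbolic sines of
$w\lambda D_1,\,w\lambda D_2,\,wD_3$, and let
$\mathsf c_1,\mathsf c_2,\mathsf c_3$ be their hyperbolic cosines. Adding the
clause $(i,j,a,b)$ is the operator
\[
e^{w\partial_\theta}=(\mathsf c_1+a\mathsf s_1)(\mathsf c_2+b\mathsf s_2)
(\mathsf c_3-ab\,\mathsf s_3).
\]
Each $\mathsf c_k$ is a mixture of shifts, and
$\sinh X=X\cdot\frac12\int_{-1}^1e^{sX}ds$. Therefore
\begin{align}
w^{-1}\Av_{a,b}\,a\,e^{w\partial_\theta}
&=w^{-1}(\mathsf s_1\mathsf c_2\mathsf c_3-\mathsf c_1\mathsf s_2\mathsf s_3)
=\lambda(MD_1-M'\mathsf s_3D_2),\label{Lop}\\
K_{ij}:=w^{-1}\Av_{a,b}(-ab)e^{w\partial_\theta}
&=w^{-1}(\mathsf c_1\mathsf c_2\mathsf s_3-\mathsf s_1\mathsf s_2\mathsf c_3)
=MD_3-wyM'D_1D_2.\label{Kop}
\end{align}

Let $N_i^\pm$ count the clauses of $\Pi$ with first variable $i$ and
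$a=\pm1$. Put $X_i=w(N_i^+-N_i^-)$ and $Y_i=w^2(N_i^++N_i^-)$. A \emph{weight}
is a polynomial in these variables whose degree and sum of absolute
coefficients are $O(1)$. All cumulants of $X_i$ and $Y_i$ lie in $[0,1]$, so
each fixed moment of a weight is $O(1)$.

\begin{lemma}\label{smooth}
Given an observable $\la g\ra$, a weight $W$, a mixture $M$ and indices
$i_1,\dots,i_k$ with $0\le k\le3$, there is a weight $W'\ge0$ such that
\[
\big|\E[W\,M\partial_{i_1}\cdots\partial_{i_k}\la g\ra]\big|
\le\E[W'\la|g|\ra]+O(\de^{20}).
\]
\end{lemma}

\begin{proof}
For $k=0$, use \eqref{compare} and $|W|\le1+W^2$. We proceed by induction.

Let $L_i$ be the average of \eqref{Lop} over $j$. Let $W_\pm$ be $W$ with
$(X_i,Y_i)$ replaced by $(X_i\mp w,Y_i-w^2)$. By \eqref{mecke},
$\E[W\,L_iA]=\E[W^*A]$ for any bounded functional $A$, where
\[
W^*=\frac w\rho(N_i^+W_+-N_i^-W_-)
=\frac1\rho\Big(X_i\frac{W_++W_-}2+Y_i\frac{W_+-W_-}{2w}\Big).
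\]
This is again a weight.

Rearranging \eqref{Lop} gives
\begin{equation}\label{rec}
\partial_i=\lambda^{-1}L_i
+\Av_j\big[(1-M)\partial_i+M'\mathsf s_3\,\partial_j\big].
\end{equation}
Both $1-M$ and $M'\mathsf s_3$ are mixtures of differences of two shifts.
Substitute \eqref{rec} into itself repeatedly. This expresses $\partial_{i_1}$
as a signed combination, of total mass $O(1)$, of two kinds of operators: a
shift times some $L_j$, and a product of $100$ differences of shifts times
some $\partial_j$.

In a term of the first kind, move $L_j$ onto the weight and apply the
induction hypothesis. For the second kind, note that a difference of shifts is
$M\partial_\varphi$ with $\|\varphi\|_\infty=O(\de)$. By \eqref{repl}, these
terms contribute $O((\de/T)^{100}T^{-3})\,\E|W|=O(\de^{20})$.
\end{proof}

Fix $i,j$, and let $p_{ab}=\la\one(\s_i=a,\s_j=b)\ra$. Let $e_l$ be the $l$th
elementary symmetric polynomial in these four probabilities. An observable
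$\la g\ra$ has \emph{type $l$} if $\la|g|\ra\le Ce_l$ for every $H$. The type
is preserved by $TD_1$, $TD_2$, $TD_3$ and by multiplication by an observable.

The matrix $\mathcal H=(TD_kD_{k'}\Phi)_{k,k'\le3}$ is the covariance matrix
of $(\s_i,\s_j,\s_i\s_j)$. It is a Schur complement in the Gram matrix of
$(1,\s_i,\s_j,\s_i\s_j)$. That Gram matrix is
$\mathsf A\operatorname{diag}(p)\mathsf A^{\top}$, with $\mathsf A$ a
$4\times4$ Hadamard matrix. By the Cauchy--Binet formula, each $l\times l$
minor of $\mathcal H$ is a combination of products of $l+1$ distinct $p_{ab}$.
So it has type $l+1$. In particular,
\begin{equation}\label{minors}
\mathcal H_{11}\mathcal H_{22}-\mathcal H_{12}^2=16e_3,\qquad
\det\mathcal H=256e_4.
\end{equation}
These identities also hold when $i=j$.

\begin{lemma}\label{types}
Let $A$ have type $l\in\{2,3\}$, let $W$ be a weight, and let $D$ be a product
of at most three factors from $\{D_1,D_2\}$. Then $\E[W\,MDA]=O(T^{l-1})$. In
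particular, $\E\,\partial_i^2\Phi=O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{smooth}, it suffices to prove $\E[We_l]=O(T^{l-1})$ for
$W\ge0$. Two replicas differ at $i$ or $j$ with probability $2e_2$. Hence
\[
4e_2\le(1-\la\s_i\ra^2)+(1-\la\s_j\ra^2)=TD_1\la\s_i\ra+TD_2\la\s_j\ra,
\]
and Lemma~\ref{smooth} gives the case $l=2$. By \eqref{minors},
\[
16e_3=TD_1(\la\s_i\ra\mathcal H_{22})-TD_2(\la\s_i\ra\mathcal H_{12}),
\]
so the case $l=3$ follows from the case $l=2$.
\end{proof}

\subsection{The quadratic part of the formula}\label{sec:J}

For $u,v\in\mathbb R^n$, put
\[
J(u,v)=-\frac w{\rho n}\sum_{(i,j,a,b)\in\Pi}ab\,u_iv_j.
\]
If the vectors $u,v$ and the scalar $\psi$ are functions of the replicas, then
\eqref{mecke} gives
\begin{equation}\label{Jparts}
\E\la\psi J(u,v)\ra=\Av_{i,j}\E\,K_{ij}\la\psi u_iv_j\ra.
\end{equation}
Let $V(r)$ be the set of vectors in $\{0,\pm1\}^n$ with at most $rn$ nonzero
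entries. Then $\ln|V(r)|\le rn\ln(2e/r)\le Cnr^{0.98}$.

\begin{lemma}\label{J}
With probability $1-o(1)$ over $H$ and a replica $\s$, the following hold for
all $T^2\le r\le s\le1$, all $v\in V(r)$ and all $u\in V(s)$:
\begin{enumerate}
\item[(a)] $|J(u,v)|+|J(v,u)|\le Cr^{1/2}s^{0.99}$;
\item[(b)] $|J(\s,v)|+|J(v,\s)|\le Cr^{0.74}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat the finitely many dyadic values of $r$ and $s$. The model
is symmetric in the two literals of a clause, so one order of the arguments is
enough.

(a) The variable $\rho nJ(v,u)/w$ is a sum of a Poisson number of fair signs,
with mean number at most $nrs/w^2$. Take $z=r^{-1/2}s^{-0.01}\le1/w$. Then
\[
\ln\E e^{z\rho nJ(v,u)}\le nrsz^2=ns^{0.98}.
\]
Markov's inequality and a union bound over $(u,v)$ give (a).

(b) Fix $v\in V(r)$, and write
\[
\Gamma_v(\s)=r^{-1/4}\rho nJ(v,\s)=\sum_jh_j\s_j.
\]
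The $h_j$ are independent and centered, with $\E h_j^2\le\sqrt r$. They depend
only on the set $\Pi_v$ of clauses of $\Pi$ whose first variable lies in the
support of $v$.

Form $H'$ from $H$ by resampling $\Pi_v$. Then $H'$ has the law of $H$ and is
independent of $\Gamma_v$. Since $wr^{-1/2}\le1$, for each $\s$ we have
\[
\ln\E\exp\Big(\pm r^{-1/2}w\sum_{\alpha\in\Pi_v}\theta_\alpha(\s)\Big)\le Cn.
\]
Summing over $\s$ and using Jensen's inequality gives
$\E\|H-H'\|_\infty\le Cn\sqrt r$.

By Lemma~\ref{types}, the function $h\mapsto\E\Phi(H'+h\cdot\s)$ has second
derivative at most $C$ in each coordinate, everywhere. Adding the $h_j$ one at
a time, we obtain
\[
\E\Phi(H+\Gamma_v)\le\E\Phi(H'+\Gamma_v)+Cn\sqrt r\le\E\Phi(H)+C'n\sqrt r.
\]

A clause of $\Pi_v$ changes $\Phi(H+\Gamma_v)$ by $O(wr^{-1/4})$, and
$\E|\Pi_v|\le rn/w^2$. So \eqref{conc} holds for $\Phi(H+\Gamma_v)$ too. Use
it with $z=r^{0.49}$ and take a union bound. With probability $1-o(1)$, for
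all $v\in V(r)$,
\[
T\ln\la e^{\Gamma_v/T}\ra=\Phi(H+\Gamma_v)-\Phi(H)\le Cnr^{0.49}.
\]
Markov's inequality and a union bound under $\la\cdot\ra$ now give
$\max_v\Gamma_v(\s)\le C'nr^{0.49}$ with probability $1-o(1)$. Since
$V(r)=-V(r)$, this proves (b).
\end{proof}

On $V(1)\times V(1)$ we have $|J|\le w|\Pi|/(\rho n)$, which is bounded in
$L^2$ as $n\to\infty$. The exceptional event in Lemma~\ref{J} therefore
contributes $o(1)$ to the expectations below.

\subsection{Distances between replicas}

For the Sherrington--Kirkpatrick model, physicists predict that $\pi(r)$ has
order $Tr^{-1/2}$ in the range $T^2\ll r\ll1$ \cite{Pkv06}. We prove nearly
this upper bound for $H$. The proof is in the spirit of the stability argument
of Palmer and Pond \cite{PP79}.

\begin{lemma}\label{gap}
For $0<r\le1$ we have $\pi(r)\le CTr^{-0.51}$. Moreover,
\begin{equation}\label{entropy}
\phi(t,y)=\tfrac1n\E\max H+O(\de^{2.1}).
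\end{equation}
\end{lemma}

\begin{proof}
The first claim is trivial for $r\le2T^2$. By monotonicity we may therefore
assume that $r\ge T^2$ and that $r$ is not an atom of the limiting law of
$d_{12}$. Put
\[
u=\tfrac12(\s^1-\s^2),\qquad \psi=\one(d_{12}\ge r)\,r^2/d_{12}^2.
\]
By \eqref{repl},
\[
TD_3\la\psi u_iu_j\ra=2\la\psi\,(u_i^2u_j^2-u_iu_j\s_i^3\s_j^3)\ra.
\]
The integrand on the right is nonnegative, so \eqref{compare} applies to it.
Average over $i,j$, and use \eqref{Kop}, \eqref{Jparts} and
Lemma~\ref{smooth}. For some weights $W_{ij}\ge0$, we get
\[
\frac1{CT}\E\big\la\psi\,(d_{12}^2-(d_{13}-d_{23})^2)\big\ra
\le\E\la\psi|J(u,u)|\ra
+\Av_{i,j}\E\big[\de W_{ij}\la\psi u_i^2u_j^2\ra\big]+O(\de^{20}).
\]
Apply Lemma~\ref{J}(a) to the first term on the right, and
$\de W\le1+(\de W)^{20}$ to the second. In the limit, the right side is at most
$Cr^{1.49}\pi(r)+O(\de^{20})$.

By \eqref{new}, all three distances are at least $r$ with limiting probability
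$\pi(r)^2$. Two of them are equal by ultrametricity. Hence, by symmetry,
$\pr(d_{12}\ge r,\ d_{13}=d_{23})\ge\pi(r)^2/3$. It follows that
\[
r^2\pi(r)^2/T\le Cr^{1.49}\pi(r)+C\de^{20}.
\]
As $r\ge T^2$, this proves the first claim.

Now take $r_0=T^{1.95}$, so that $\pi(r_0)\le\frac14$ for large $c$. With
probability at least $\frac13$, we have $\la\one(d_{12}<r_0)\ra\ge\frac12$.
Some Hamming ball of radius $r_0n$ then has Gibbs measure at least $\frac12$,
and so
\[
0\le\Phi(H)-\max H\le T\ln(2|V(r_0)|)\le CnT^{2.9}.
\]
Both $\Phi(H)$ and $\max H$ are concentrated by \eqref{conc}. Since
$T^{2.9}\le\de^{2.1}$, we obtain \eqref{entropy}.
\end{proof}

\subsection{Fourth derivatives}

\begin{lemma}\label{four}
$\Av_{i,j}\E e_4=O(T^3)$.
\end{lemma}

\begin{proof}
Let $\Delta_1,\Delta_2,\Delta_3$ be the cofactors of the third row of
$\mathcal H$. They form the cross product of the gradients of $TD_1\Phi$ and
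$TD_2\Phi$, so $\sum_kD_k\Delta_k=0$. The observables
$A_k=\la\s_i\s_j\ra\Delta_k$ have type $3$. By \eqref{minors},
\[
256\,e_4/T=D_1A_1+D_2A_2+D_3A_3,\qquad A_3=16\la\s_i\s_j\ra e_3.
\]
Apply the mixture $M$ of \eqref{Kop} to the first identity. By
\eqref{compare} and Lemma~\ref{types},
\begin{equation}\label{e4red}
\Av_{i,j}\E e_4\le CT\,\big|\Av_{i,j}\E K_{ij}A_3\big|+O(T^3).
\end{equation}

For $l\le3$, let $S_l$ be the set of variables at which $\s^l$ disagrees with
the other two of $\s^1,\s^2,\s^3$. These three replicas give three different
values to $(\s_i,\s_j)$ exactly when $i\in S_l$ and $j\in S_{l'}$ for some
$l\ne l'$. That event has Gibbs probability $6e_3$. With
$u^l=\s^4\one_{S_l}$, equation \eqref{Jparts} therefore gives
\begin{equation}\label{KA}
\Av_{i,j}\E K_{ij}A_3=\frac83\sum_{l\ne l'}\E\la J(u^l,u^{l'})\ra.
\end{equation}
We must show that this is $O(T^2)$.

Put $\hat d=\max(d,T^2)$. Let $r$ and $s$ be the least and greatest of
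$\hat d_{12},\hat d_{13},\hat d_{23}$, and let $q=\min_{l\le3}\hat d_{l4}$.
Suppose the conclusions of Lemma~\ref{J} hold for each of $\s^1,\s^2,\s^3$. We
claim that
\begin{equation}\label{Jbound}
|J(u^l,u^{l'})|\le C\big((rs)^{0.58}+r^{1/2}s^{0.6}q^{0.39}\big)
\qquad(l\ne l').
\end{equation}
Relabel so that $d_{12}$ is the least of the three distances. Then
$u^1,u^2\in V(r)$, and $|J(u^1,u^2)|\le Cr^{1.49}\le C(rs)^{0.58}$.

Next let $v\in\{u^1,u^2\}$, and let $\s^m$ be the nearest of the three replicas
to $\s^4$. For one choice of sign, the vector $z=\pm\frac12(\s^1-\s^3)$ agrees
with $\s^m$ on $S_3$. Its support is $S_1\cup S_3$, so
\[
u^3=z-z\one_{S_1}+(\s^4-\s^m)\one_{S_3}.
\]
The three vectors on the right lie in $V(s)$, $V(r)$ and $2V(\min(q,s))$. For
the first, the two parts of Lemma~\ref{J} give
\[
|J(v,z)|\le C(r^{0.74})^{1/3}(r^{1/2}s^{0.99})^{2/3}\le C(rs)^{0.58}.
\]
By part (a), the other two contribute at most
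$C(r^{1.49}+r^{1/2}\min(q,s)^{0.99})$. The same bounds hold with the arguments
of $J$ exchanged. This proves \eqref{Jbound}.

The right side of \eqref{Jbound} is continuous in the distances, so we may
take its expectation in the limiting array. Condition on the distances among
the first three replicas. By \eqref{new} and Lemma~\ref{gap}, $q$ has
conditional mean $O(T)$. Thus $q^{0.39}$ has conditional mean at most
$CT^{0.39}\le Cr^{0.195}$. So the expectation of the right side of
\eqref{Jbound} is at most $C\,\E(rs)^{0.58}$.

For all $x,x'>0$ we have
\[
\pr(r\ge x,\ s\ge x')\le3\,\pr(\hat d_{12}\ge x)\,\pr(\hat d_{12}\ge x').
\]
Indeed, choose a pair with $\hat d\ge x'$ and, if $x>T^2$, apply \eqref{new} to
the remaining replica. Integration gives
$\E(rs)^{0.58}\le3(\E\hat d_{12}^{\,0.58})^2$. Finally, by Lemma~\ref{gap},
\[
\E\hat d_{12}^{\,0.58}\le T^{1.16}+CT\int_0^1x^{-0.42-0.51}\,dx=O(T).
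\]
So \eqref{KA} is $O(T^2)$, and \eqref{e4red} completes the proof.
\end{proof}

\begin{lemma}\label{deriv}
Let $D$ be a monomial in $D_1,D_2,D_3$. Then $\Av_{i,j}|\E\,MD\Phi|$ is $O(1)$
if $D$ has degree $4$, and $O(1/T)$ if $D$ has degree $5$.
\end{lemma}

\begin{proof}
The operator $aD_1+bD_2+abD_3$ differentiates along
$4\cdot\one(\s_i=a,\s_j=b)-1$. The joint cumulant of the indicators of $k$
disjoint events is $(-1)^{k-1}(k-1)!$ times the product of their
probabilities.

Hence the product of three of these four operators sends $\Phi$ to $T^{-2}$
times an observable of type $3$. That product is $\pm D_3^3$ plus monomials
containing $D_1$ or $D_2$. The product of all four gives
\begin{equation}\label{quartic}
\Big(\sum_kD_k^4-2\sum_{k<k'}D_k^2D_{k'}^2\Big)\Phi=-1536\,e_4/T^3.
\end{equation}

Use these relations to eliminate $D_3^4$, $D_1D_3^3$ and $D_2D_3^3$. Every
fourth derivative of $\Phi$ becomes a bounded sum of terms
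\[
T^{-1}D_kD_{k'}A,\qquad T^{-2}D_kA',\qquad T^{-3}A'',
\]
where $k,k'\in\{1,2\}$ and $A,A',A''$ have types $2,3,4$. The same is true of
$T$ times any fifth derivative, because $TD_1,TD_2,TD_3$ preserve types.
Lemma~\ref{types} bounds the first two kinds of term. The third kind is
bounded by \eqref{compare} and Lemma~\ref{four}.
\end{proof}

\subsection{The sign of a mixed derivative}

The next proof isolates one variable, as in the cavity scheme of Aizenman,
Sims and Starr; see \cite[Section 3.5]{Pan13b}.

\begin{lemma}\label{sign}
$\Av_{i,j}\E D_1^2D_3^2\Phi\le C\de^{1/24}$.
\end{lemma}

\begin{proof}
By symmetry take $i=n$, and put
\[
I(h)=\Av_j\E D_3^2\Phi(H+h\s_n).
\]
We must bound $I''(0)$. Lemma~\ref{types} gives $|I'''|\le C$ everywhere.

For $\kappa\in[\frac12,2]$, form $H^{h,\kappa}$ from $H+h\s_n$ as follows: in
each clause containing variable $n$ exactly once, multiply the quadratic term
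by $\kappa$. The function
\[
\Lambda(h,\kappa)=\E\Phi(H^{h,\kappa})-\E\Phi(H^\cav)
\]
is convex in $\kappa$. For either strength $w$, Taylor's theorem gives
$K_{nj}D_3\Phi=D_3^2\Phi+O(we_2/T^2)$. Apply \eqref{mecke} to both families
and both positions of variable $n$. Since $\E e_2=O(T)$,
\begin{equation}\label{Lk}
\partial_\kappa\Lambda(h,1)=2I(h)+O(\de^{1/4}).
\end{equation}

We now approximate $\Lambda$. Delete the clauses with $i=j=n$, whose expected
number is $o(1)$. Replace the perturbation by its $(n-1)$-variable version,
whose covariance differs by $O(n^{-1/3})$ uniformly. Each step changes
$\Lambda$ by $o(1)$, the second by Gaussian interpolation. After these steps,
\begin{equation}\label{soft}
\Phi(H^{h,\kappa})=T\ln(e^{F_+/T}+e^{F_-/T}),
\end{equation}
where
\[
F_\pm=\pm(h+\lambda\xi_0)
+\Phi\big(H^-+(\lambda\xi_1\pm\kappa\xi_2)\cdot\s\big).
\]
Here $\xi=(\xi_0,\xi_1,\xi_2)$ is a centered compound Poisson vector
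independent of $H^-$. Each clause joining $n$ to $j$ contributes a jump of the
form $w(a,\,b\mathbf e_j,\,-ab\mathbf e_j)$, where $\mathbf e_j$ is a unit
coordinate vector. The coordinates of $\xi$ are uncorrelated. The first has
variance $2(n-1)/n$, and the others have variance $2/n$.

Replace the explicit $T$ in \eqref{soft} by $T'=\de^{1/4}$, leaving $F_\pm$
unchanged. This costs $O(T')$. Fix any value of $\xi$, and differentiate along
$(a,b\mathbf e_j,-ab\mathbf e_j)$. Then $|F_\pm'|=O(1)$, and Lemma~\ref{types}
for $H^-$ gives $\E|F_\pm''|=O(1)$ and $\E|F_\pm'''|=O(1/T)$. So the
expectation of the modified expression has third derivative
$O(1/T+1/T'^2)=O(1/T)$.

By \eqref{lind}, we may now make $\xi$ Gaussian at a cost of $O(\de/T)$. We
then restore $T$, and remove the factor $(n-1)/n$ from the covariances at a
cost of $o(1)$. The field $\lambda\xi_1\cdot\s$ turns $H^-$ into $H^\cav$, so
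\[
\Lambda(h,\kappa)=\E\,T\ln\Big\la2\cosh
\frac{h+\sqrt{2y}Z+\sqrt2\kappa z(\s)}T\Big\ra_{\cav}+O(\de^{1/4}).
\]

By \eqref{cavlim}, the main term tends to $\lim_k\Lambda_{\mu_k}(h,\kappa)$.
The corresponding numbers $\bar\gamma_k$ tend to
$\lim_n\E\la1-R_{12}\ra_\cav/T$, which is $O(1)$ by Lemma~\ref{types}. So
$\Lambda$ satisfies the inequality of Lemma~\ref{cross} up to $O(\de^{1/4})$.
Convexity and \eqref{Lk} give, for each fixed $h$,
\[
I(h)\le I(0)+C(\tau+\de^{1/4}/\tau).
\]
Take $\tau=\de^{1/8}$, and add the inequalities for $h=\pm\de^{1/24}$. Since
$|I'''|\le C$, we obtain $\de^{1/12}I''(0)\le C\de^{1/8}$.
\end{proof}

\section{High-density random MAX 2-SAT}\label{sec:proof}

Fix $t,y$ and a good sequence, and put
\[
\chi=\Av_i\E\,\partial_i^2\Phi=\frac{1-\E\la R_{12}\ra}T,\qquad
Q=\frac1{24}\Av_\alpha\E\,\partial_{\theta_\alpha}^4\Phi.
\]
Both are $O(1)$, by Lemmas~\ref{types} and~\ref{deriv}.

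Write $q_k=\E\la R_{12}^k\ra$. By \eqref{gg}, up to $o(1)$,
\[
\E\la R_{12}R_{13}\ra=\tfrac12q_2+\tfrac12q_1^2,\qquad
\E\la R_{12}R_{34}\ra=\tfrac13q_2+\tfrac23q_1^2.
\]
Expanding the cumulants in replicas therefore gives
\begin{align}
\Av_{i,j}\E D_1D_2D_3\Phi
&=T^{-2}\E\la1-2R_{12}-R_{12}^2+2R_{12}R_{13}\ra=\chi^2+o(1),\label{third}\\
\Av_{i,j}\E D_1^2D_2^2\Phi
&=T^{-3}\E\la-2R_{12}^2+8R_{12}R_{13}-6R_{12}R_{34}\ra=o(1).\label{zero}
\end{align}

For $\lambda=1$ we have
$\Av_{a,b}\partial_\theta^4=\sum_kD_k^4+6\sum_{k<k'}D_k^2D_{k'}^2$. For
$y=1+O(\de)$ these coefficients change by $O(\de)$. In that range,
\eqref{quartic}, \eqref{zero} and Lemmas~\ref{deriv} and~\ref{sign} give
\begin{equation}\label{Qsign}
Q=\Av_{i,j}\E\Big[\frac13\sum_{k<k'}D_k^2D_{k'}^2\Phi-\frac{64e_4}{T^3}\Big]
+O(\de)\le C\de^{1/24}.
\end{equation}

Next we differentiate $\phi$. Its derivative in the mass of a family of
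strength $w$ is $w^{-2}\Av_\alpha\E(e^{w\partial_\theta}-1)\Phi$. Expand this
in $w$. The first-order term vanishes, and the second-order terms of the two
families cancel in $\partial_t\phi$. Also
$\Av_{a,b}\partial_\theta^3=-6yD_1D_2D_3$. For $w=\de$, the fifth-order
remainder is $O(\de^3/T)$ by Lemma~\ref{deriv}. For $w=\de^9$, the third-order
remainder is $O(\de^9/T^2)$. Thus, by \eqref{third},
\begin{equation}\label{dt}
\partial_t\phi=-\de y\chi^2+\de^2Q+O(\de^{9/4}).
\end{equation}
By \eqref{mecke}, \eqref{third} and Lemma~\ref{deriv}, a family of strength
$w$ and mass $\rho$ contributes
\[
\frac\rho{2\lambda w}\Av_\alpha\E\,e^{w\partial_\theta}(aD_1+bD_2)\Phi
=\rho\big(\chi-w\chi^2+O(w^2)\big)
\]
to $\partial_y\phi$. Hence
\begin{equation}\label{dy}
\partial_y\phi=\chi-t\de\chi^2+O(\de^2).
\end{equation}

Bounds on these derivatives may be integrated along a segment, even though the
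sets $\mathcal Z_n$ depend on $(t,y)$. Indeed, for fixed $c$ the derivatives
are bounded uniformly in $n$ and $\zeta$, and $\mathcal Z_n$ has measure
$1-o(1)$. We average over $\zeta$ and apply Fatou's lemma. The resulting bounds
on $\phi$ hold for every $\zeta$, since $\zeta$ affects $\phi$ only by $o(1)$.

It remains to identify the endpoints. At $t=0$, remove the perturbation and
apply \eqref{lind} to the free energy at temperature $\de^3$. The error per
variable is $O(\de^9/\de^6)$, so $\frac1n\E\max H=P(y)+O(\de^3)$. At $t=y=1$,
the Poisson formula can be coupled to the original one with $o(n)$ expected
changes of clauses. With \eqref{entropy}, we obtain
\begin{equation}\label{ends}
\phi(0,y)=P(y)+O(\de^{2.1}),\qquad
\frac{f(n,cn)}n=\frac34c+\frac{\phi(1,1)+O(\de^{2.1})}{4\de}.
\end{equation}

We join the endpoints by the segment $y(t)=1-2\de\chi_*(1-t)$, where
$\chi_*=P'(1)$. Put $\omega(t)=1+2\de\chi_*(2t-1)$. By \eqref{dt} and
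\eqref{dy},
\begin{align}
\frac d{dt}\phi(t,y(t))
&=\de(2\chi_*\chi-\omega\chi^2)+\de^2Q+O(\de^{9/4})\notag\\
&=\frac{\de\chi_*^2}\omega-\de\omega\Big(\chi-\frac{\chi_*}\omega\Big)^2
+\de^2Q+O(\de^{9/4}).\label{path}
\end{align}
Note that $\int_0^1dt/\omega(t)=1+O(\de^2)$.

\medskip\noindent
\textsc{Theorem~\ref{main}:} \textit{Proof of the upper bound.}
The statements about $P'(1)$ are in Lemma~\ref{Preg}. In \eqref{path}, discard
the square and apply \eqref{Qsign}. Integrating, and using \eqref{ends} and
Lemma~\ref{Preg}, we get
\begin{align*}
\phi(1,1)&\le P(1-2\de\chi_*)+\de\chi_*^2+O(\de^{2+1/24})\\
&\le P(1)-\de\chi_*^2-4\beta\chi_*^2\de^2+O(\de^{2+1/24}).
\end{align*}
By \eqref{ends}, the upper bound holds for large $c$ with
$B_1=\beta\chi_*^2/2$.

\medskip\noindent
\textit{Proof of the lower bound.}
Integrating \eqref{dt} at fixed $y$ gives $\phi(t,y)=P(y)+O(\de)$. By
Lemma~\ref{Preg}, for $\lambda=1+O(\sqrt\de)$ this becomes
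\[
\phi(t,\lambda^2)=P(1)+2\chi_*(\lambda-1)+O(\de).
\]
The left side is convex in $\lambda$. Its difference quotients at
$\sqrt{y(t)}$, with steps $\pm\sqrt\de$, show that
$\partial_y\phi(t,y(t))=\chi_*+O(\sqrt\de)$. By \eqref{dy},
$\chi=\chi_*+O(\sqrt\de)$ along the segment.

Since $Q=O(1)$, the right side of \eqref{path} is $\de\chi_*^2+O(\de^2)$.
Hence
\[
\phi(1,1)\ge P(1-2\de\chi_*)+\de\chi_*^2-C\de^2\ge P(1)-\de\chi_*^2-C'\de^2,
\]
and \eqref{ends} gives the lower bound. \qed

\section{Conclusions and open problems}

Theorem~\ref{main} gives three terms of the high-density expansion of random
\maxtsat{}, and the order and sign of the fourth. We have not shown that
$\sqrt c$ times the remainder converges. Equation~\eqref{path} suggests the
limit $\frac12P'(1)^2P''(1)+\frac14\lim Q$. To prove this one would need a
second derivative of $P$ at $1$, and the convergence of $Q$.

The proof uses a special feature of 2-clauses: every term of \eqref{Lop}
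contains a derivative at a single variable. For longer clauses the recursion
\eqref{rec} does not close, and \textsc{max cut} has no linear term to start
from. It would be interesting to know whether the remainder after the constant
term has order $c^{-1/2}$ in those problems too.

\begin{thebibliography}{CGHS04}\small

\bibitem[AC17]{AC17} A.~Auffinger and W.-K.~Chen, Parisi formula for the
ground state energy in the mixed $p$-spin model, \emph{Ann. Probab.} 45
(2017).

\bibitem[BGT13]{BGT13} M.~Bayati, D.~Gamarnik and P.~Tetali, Combinatorial
approach to the interpolation method and scaling limits in sparse random
graphs, \emph{Ann. Probab.} 41 (2013).

\bibitem[BP20]{BP20} G.~Boschi and G.~Parisi, Free energy expansion of the
spin glass with finite connectivity for $\infty$ RSB, arXiv:2001.01966.

\bibitem[CGHS04]{CGHS04} D.~Coppersmith, D.~Gamarnik, M.~Hajiaghayi and
G.~B.~Sorkin, Random MAX SAT, random MAX CUT, and their phase transitions,
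\emph{Random Structures Algorithms} 24 (2004); arXiv:math/0306047.

\bibitem[DMS17]{DMS17} A.~Dembo, A.~Montanari and S.~Sen, Extremal cuts of
sparse random graphs, \emph{Ann. Probab.} 45 (2017).

\bibitem[GT04]{GT04} F.~Guerra and F.~L.~Toninelli, The high temperature
region of the Viana--Bray diluted spin glass model, \emph{J. Stat. Phys.} 115
(2004).

\bibitem[JMSS23]{JMSS23} C.~Jones, K.~Marwaha, J.~S.~Sandhu and J.~Shi, Random
Max-CSPs inherit algorithmic hardness from spin glasses, ITCS 2023;
arXiv:2210.03006.

\bibitem[LP01]{LP01} L.~Leuzzi and G.~Parisi, The $K$-SAT problem in a simple
limit, \emph{J. Stat. Phys.} 103 (2001).

\bibitem[Pan05]{Pan05} D.~Panchenko, A question about the Parisi functional,
\emph{Electron. Commun. Probab.} 10 (2005).

\bibitem[Pan13a]{Pan13a} D.~Panchenko, The Parisi ultrametricity conjecture,
\emph{Ann. of Math.} 177 (2013).

\bibitem[Pan13b]{Pan13b} D.~Panchenko, \emph{The Sherrington--Kirkpatrick
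Model}, Springer, 2013.

\bibitem[Pan18]{Pan18} D.~Panchenko, On the $K$-sat model with large number of
clauses, \emph{Random Structures Algorithms} 52 (2018); arXiv:1608.06256.

\bibitem[Pan26a]{Pan26a} D.~Panchenko, The M\'ezard--Parisi formula,
arXiv:2610.39545.

\bibitem[Pan26b]{Pan26b} D.~Panchenko, The satisfiability threshold for random
$K$-SAT and the zero-temperature M\'ezard--Parisi formula, arXiv:2611.35973.

\bibitem[Pei26]{Pei26} Y.~R.~Pei, Vertical and reentrant ferromagnetic
boundaries below the Nishimori point, arXiv:2609.37479.

\bibitem[Pkv06]{Pkv06} S.~Pankov, Low-temperature solution of the
Sherrington--Kirkpatrick model, \emph{Phys. Rev. Lett.} 96 (2006).

\bibitem[PP79]{PP79} R.~G.~Palmer and C.~M.~Pond, Internal field distributions
in model spin glasses, \emph{J. Phys. F} 9 (1979).

\bibitem[PT02]{PT02} G.~Parisi and F.~Tria, Spin glasses on Bethe lattices for
large coordination number, \emph{Eur. Phys. J. B} 30 (2002);
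arXiv:cond-mat/0207144.

\bibitem[Sen18]{Sen18} S.~Sen, Optimization on sparse random hypergraphs and
spin glasses, \emph{Random Structures Algorithms} 53 (2018).

\bibitem[Tal06]{Tal06} M.~Talagrand, The Parisi formula, \emph{Ann. of Math.}
163 (2006).

\end{thebibliography}
\end{document}
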